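\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{mathtools}

\title{A Short Proof That Eventual Nonnegativity Is in P}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof That Eventual Nonnegativity Is in P}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Computing methodologies~Symbolic and algebraic manipulation}
\keywords{Eventually nonnegative matrices, generating functions, M\"obius inversion}

\nolinenumbers
\hideLIPIcs

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\maketitle

\begin{abstract}
How hard is it to tell whether all large powers of a rational
$d\times d$ matrix $A$ are entrywise nonnegative?  D'Costa recently
showed that deterministic polynomial time suffices.  His proof studies
the powers $A^{Dk+1}$, for a modulus $D$ that can be exponentially
large, by means of spectral projectors, Galois theory, and heights.

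We give a short proof that needs none of these three tools.  By M\"obius
inversion, the generating function of $A^{Dk+1}$ has, at every point
that matters, the same singular part as an explicit linear combination
of the generating functions of $A^{qk+1}$ with $q\leq4d^4$.  This
combination has rational coefficients and polynomial size, and the
answer can be read off its poles.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $M\geq0$ when no entry of the real matrix $M$ is negative, and call
a square matrix $A$ \emph{eventually nonnegative} when $A^n\geq0$ for all
but finitely many $n$.  This paper is about recognizing such matrices
efficiently.

\subsection{One entry versus all entries}
For a single entry $(A^n)_{ij}$, the analogous question is the Ultimate
Positivity Problem for linear recurrence sequences, a long-standing
challenge~\cite{ow}.  Asking about all entries at once turns out to be
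much easier.

\begin{theorem}[D'Costa~\cite{dcosta}]\label{thm:main}
There is a deterministic algorithm that, given a square rational matrix
$A$, decides whether $A$ is eventually nonnegative in time polynomial in
the bit length of $A$.
\end{theorem}

We give a simpler proof of this theorem.  The dimension is part of the
input, and nothing is assumed about the rank, the zero pattern, or the
Jordan form of $A$.

\subsection{Where the previous proof spends its effort}
The proof in~\cite{dcosta} reduces the problem to one progression
$A^{Dk+1}$, where $D$ is a multiple of the order of every root of unity
that is a quotient of eigenvalues.  The matrix $A^D$ can be too large to
write down.  Moreover, eigenvalues with equal $D$th powers merge along
the progression, and their contributions may cancel.

Most of the work goes into detecting this cancellation.  The eigenvalues
are sorted into torsion classes, and a spectral projector is built in the
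number field of each eigenvalue.  The contribution of a class is then a
sum of up to $d$ algebraic numbers from different fields.  A Galois
argument bounds its degree, separate estimates bound its height, and
Liouville's inequality turns a numerical approximation into an exact
test.  We replace this entire chain by one identity between rational
functions (Lemma~\ref{lem:small}) and a polynomial gcd.

\subsection{Three ideas}
The first idea comes from earlier work.  The other two give the
simplification.
\begin{enumerate}
\item \emph{Study the poles along one progression.}
      As in~\cite{dcosta}, only the powers $A^{Dk+1}$ matter.  As
      in~\cite{dow}, a theorem of Berstel describes the smallest poles of
      their generating function on a yes-instance.
\item \emph{Discard the roots of unity of large order.}
      Up to normalization, that generating function is the sum of
      $A(I-\zeta zA)^{-1}$ over all $D$th roots of unity $\zeta$.  We
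      need to inspect it only at reciprocals of eigenvalues and on the
      positive real axis.  A term in which $\zeta$ has order above $4d^4$
      has no pole there, so we drop it.  What remains is a matrix $G(z)$
      of rational functions over $\Q$ of polynomial size, in which the
      cancellations have already taken place.
\item \emph{Choose the modulus afterwards.}
      The matrix $G$ does not depend on $D$, which appears only in the
      analysis.  On a yes-instance we may therefore take $D$ so large
      that $A^D$ and $A^{D+1}$ are nonnegative.  Berstel's theorem then
      applies directly, with no passage to a further subsequence.
\end{enumerate}

\subsection{Related work}
Eventually nonnegative matrices go back to Friedland~\cite{friedland},
and Noutsos~\cite{noutsos} gives a spectral characterization of the
eventually positive ones.  Akshay, Chakraborty, and Pal~\cite{acp} raised
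the decision problem, and D'Costa, Ouaknine, and Worrell~\cite{dow}
proved it decidable using Berstel's theorem~\cite{berstel}.

The closest work is~\cite{dcosta}, the only earlier proof of
Theorem~\ref{thm:main} that we know.  From it we keep the reduction to
one progression and the use of the totient bound on orders of roots of
unity.  It traces that reduction to Hogben and Wilson~\cite{hw} and to
Zaslavsky and Tam~\cite{zt}.  Our criterion expresses the same
dominant-root condition as those of~\cite{dcosta,dow}.  The contribution
here is a way to test the condition without the closed form of the
sequence.

Extracting a progression from a power series by summing over roots of
unity is classical.  So is the M\"obius identity in
Lemma~\ref{lem:small}: it is the formula for a sum over Farey fractions
that underlies the Franel--Landau theorem~\cite[Section~12.2]{edwards}.

\subsection{Comment on the use of AI}
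The proof and the text were produced by an AI model.  They have not been
checked in a proof assistant.

\section{One progression is enough}\label{sec:progression}

\begin{lemma}[Coprime exponents~\cite{dcosta,hw}]\label{lem:coin}
Let $D\geq1$.  If $A^{Dk+1}\geq0$ for all large $k$, then $A$ is
eventually nonnegative.
\end{lemma}

\begin{proof}
Pick $a\equiv1\pmod D$ with $a\geq1$, $A^a\geq0$, and $A^{a+D}\geq0$.
Since $a$ and $a+D$ are coprime, every large $n$ is a sum of copies of
them.  Then $A^n$ is a product of nonnegative matrices.
\end{proof}

\section{Conventions and two classical lemmas}\label{sec:prelim}

Fix $A\in\Q^{d\times d}$ and put
\[
 \Delta(z)=\det(I-zA),\qquad
 \Omega=\{\alpha\in\mathbb C:\Delta(\alpha)=0\},\qquad
 m=4d^4 .
\]
Thus $\Omega$ consists of the reciprocals of the nonzero eigenvalues of
$A$.  Poles are always finite, and a pole of a matrix of rational
functions is a pole of one of its entries.  We write $f(r^-)=+\infty$
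when $f(x)\to+\infty$ as the real variable $x$ increases to $r$.

Polynomials are stored as full lists of coefficients.  We use the
following textbook polynomial-time routines~\cite{bpr,collins,yap}.
\begin{description}
\item[(R1)] Arithmetic and gcds in $\Q[z]$, and determinants of matrices
      over $\Q[z]$.
\item[(R2)] Isolating the complex roots of a nonzero polynomial in
      $\Q[z]$, and finding the sign ($-$, $0$, or $+$) of
      $p(\operatorname{Re}\alpha,\operatorname{Im}\alpha,r)$, given
      $p\in\Q[x_1,x_2,x_3]$, a complex root $\alpha$ of one such
      polynomial, and a real root $r$ of another.
\end{description}
Routine (R2) handles just two roots at a time.  It does not cover the
sums over up to $d$ roots that arise in~\cite{dcosta}.

\begin{lemma}[Small orders]\label{lem:orders}
Let $\zeta$ be a root of unity and let $\beta\in\Omega\cup(0,\infty)$.
If $\zeta\beta\in\Omega$, then $\ord\zeta\leq m$.
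\end{lemma}

\begin{proof}
Put $\alpha=\zeta\beta$.  If $\beta\in\Omega$ then
$\zeta^2=(\alpha/\beta)^2$, and if $\beta>0$ then
$\zeta^2=\alpha/\overline\alpha$.  Either way $\zeta^2$ lies in a field
generated by two roots of $\Delta$, so its order $k$ satisfies
$\varphi(k)\leq d^2$.  Now $k\leq2\varphi(k)^2$, because $\varphi$ is
multiplicative and $n\leq\varphi(n)^2$ for every prime power $n\neq2$.
Hence $\ord\zeta\leq2k\leq4d^4$.
\end{proof}

\begin{lemma}[Berstel's theorem]\label{lem:berstel}
Let $f(w)=\sum_{k\geq0}(u^\top M^kv)\,w^k$, where the matrix $M$ and the
vectors $u,v$ are nonnegative.  Then either $f$ is a polynomial, or there
is $R>0$ such that $f(R^-)=+\infty$ and every pole of $f$ in $|w|\leq R$
is $R$ times a root of unity.
\end{lemma}

See~\cite{berstel} or~\cite[Chapter~8, Theorem~1.1]{br}.  For
completeness, Appendix~\ref{app:berstel} recalls the short derivation
from the Perron--Frobenius theorem.

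\section{Small moduli are enough}\label{sec:small}

For $q\geq1$ define
\[
 F_q(z)=qA(I-z^qA^q)^{-1}=q\sum_{k\geq0}A^{qk+1}z^{qk}.
\]
All poles of $F_1$ lie in $\Omega$.  The sum $\sum_{\zeta^q=1}\zeta^n$
equals $q$ if $q\mid n$ and $0$ otherwise, so comparing coefficients
gives
\begin{equation}\label{eq:filter}
 F_q(z)=\sum_{\zeta^q=1}F_1(\zeta z).
\end{equation}
With $\mu$ the M\"obius function, define
\begin{equation}\label{eq:G}
 G(z)=\sum_{q=1}^m c_q\,F_q(z),
 \qquad
 c_q=\sum_{1\leq t\leq m/q}\mu(t).
\end{equation}

\begin{lemma}[Small-moduli lemma]\label{lem:small}
For every positive multiple $D$ of $m!$, the difference $F_D-G$ has no
pole in $\Omega\cup(0,\infty)$.
\end{lemma}

\begin{proof}
M\"obius inversion of~\eqref{eq:filter} gives
$\sum_{\ord\zeta=k}F_1(\zeta z)=\sum_{qt=k}\mu(t)F_q(z)$.  Summing over
$k\leq m$, we obtain
\[
 G(z)=\sum_{\ord\zeta\leq m}F_1(\zeta z).
\]
Each $\zeta$ here satisfies $\zeta^D=1$.  So by~\eqref{eq:filter},
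$F_D-G$ is a sum of terms $F_1(\zeta z)$ with $\ord\zeta>m$.  A pole of
such a term at $\beta\in\Omega\cup(0,\infty)$ would give
$\zeta\beta\in\Omega$, contrary to Lemma~\ref{lem:orders}.
\end{proof}

\section{A criterion in terms of poles}\label{sec:criterion}

\begin{theorem}[Pole criterion]\label{thm:criterion}
Eventual nonnegativity of $A$ is equivalent to each entry $g$ of $G$
satisfying one of these conditions:
\begin{enumerate}
\item $g$ has no pole in $\Omega$;
\item there is $r>0$ such that $g(r^-)=+\infty$ and every pole
      $\alpha\in\Omega$ of $g$ with $|\alpha|\leq r$ satisfies
      $\alpha^q=r^q$ for some $1\leq q\leq m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a positive multiple of $m!$, to be chosen below.  Fix an entry
$g=G_{ij}$ and put
\[
 h(w)=\sum_{k\geq0}(A^{Dk+1})_{ij}\,w^k=\bigl(A(I-wA^D)^{-1}\bigr)_{ij}.
\]
The eigenvalues of $A^D$ are the $D$th powers of those of $A$, so every
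pole of $h$ has the form $\alpha^D$ with $\alpha\in\Omega$.  Since
$(F_D)_{ij}=D\,h(z^D)$, Lemma~\ref{lem:small} now shows:
\begin{description}
\item[(a)] the poles of $h$ are exactly the numbers $\alpha^D$, where
      $\alpha\in\Omega$ is a pole of $g$;
\item[(b)] for $r>0$ and $R=r^D$, we have $g(r^-)=+\infty$ if and only if
      $h(R^-)=+\infty$.
\end{description}

\emph{Necessity.}  Let $A$ be eventually nonnegative, and choose $D$ so
large that $A^D\geq0$ and $A^{D+1}\geq0$.  Then $h(w)=A_{ij}+wf(w)$,
where $f$ is the series of Lemma~\ref{lem:berstel} with
$u^\top=e_i^\top A^{D+1}$, $M=A^D$, and $v=e_j$.  So the conclusion of
that lemma holds for $h$ too.  If $h$ is a polynomial, (a) gives
condition~1.  Otherwise take $R$ from the lemma and put $r=R^{1/D}$.
By~(b), $g(r^-)=+\infty$.  If $\alpha\in\Omega$ is a pole of $g$ with
$|\alpha|\leq r$, then $\alpha^D$ is a pole of $h$ in $|w|\leq R$, so
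$(\alpha/r)^D$ is a root of unity.  Hence so is $\alpha/r$, and its order
is at most $m$ by Lemma~\ref{lem:orders} with $\beta=r$.  This is
condition~2.

\emph{Sufficiency.}  Take $D=m!$.  Under condition~1, $h$ has no poles
by~(a), so it is a polynomial and $(A^{Dk+1})_{ij}=0$ for large $k$.
Under condition~2, put $R=r^D$.  By~(b), $h(w)\sim c\,(1-w/R)^{-s}$ near
$R$, for some $c>0$ and some integer $s\geq1$.  Every $q\leq m$ divides
$D$, so by~(a) the only pole of $h$ in $|w|\leq R$ is $R$.  Expanding $h$
in partial fractions therefore gives
\[
 (A^{Dk+1})_{ij}\sim\frac{c}{(s-1)!}\,k^{s-1}R^{-k}
 \qquad(k\to\infty),
\]
so this entry is positive for large $k$.  Thus $A^{Dk+1}\geq0$ for all
large $k$, and Lemma~\ref{lem:coin} applies.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

Multiplying $A$ by a positive common denominator changes no signs in its
powers, so we may assume that $A$ has integer entries.
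\begin{enumerate}
\item Compute $\Delta$, and compute $G$ from~\eqref{eq:G}.  Write each
      entry of $G$ as $g=a/b$ with $a,b\in\Q[z]$ coprime.
\item For each entry, compute $P=\gcd(b,\Delta)$.  The entry passes if
      $P$ is constant.
\item Otherwise the entry passes if some positive root $r$ of $b$ has
      both of these properties:
      \begin{itemize}
      \item $(-1)^s\,a(r)\,b^{(s)}(r)>0$, where $s$ is least with
            $b^{(s)}(r)\neq0$;
      \item each root $\alpha$ of $P$ with $|\alpha|^2\leq r^2$ has
            $|\alpha^q-r^q|^2=0$ for some $1\leq q\leq m$.
      \end{itemize}
\item Answer yes if all entries pass, and no otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The roots of $P$ are the poles of $g$ in $\Omega$.  Near a root $r$ of
$b$ we have $g(x)\sim s!\,a(r)/\bigl(b^{(s)}(r)(x-r)^s\bigr)$, so the
first property in Step~3 says that $g(r^-)=+\infty$.  Steps~2 and~3 thus
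test the two conditions of Theorem~\ref{thm:criterion}, and the answer is
correct.

For $q\leq m=4d^4$, the matrix $A^q$ has polynomial bit length and
$|c_q|\leq m$.  Cramer's rule gives $F_q$ as a matrix of integer
polynomials divided by $\det(I-z^qA^q)$.  Putting the $m$ summands of $G$
over the product of these determinants yields degrees at most $dm^2$.
The coefficients have polynomial bit length, because the sum of the
absolute values of the coefficients of a polynomial is submultiplicative.
So Steps~1 and~2 take polynomial time by (R1).  Step~3 consists of
polynomially many calls to (R2), each on an input of polynomial size.
\end{proof}

The two companion decision results of~\cite{dcosta} follow in the same
way.

\begin{remark}[Eventual positivity]\label{rem:positive}
Along the progression, condition~1 makes an entry eventually zero and
condition~2 makes it eventually positive.  Lemma~\ref{lem:coin} also
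holds for strict positivity, with the same proof.  Hence $A$ is
eventually positive exactly when every entry of $G$ satisfies
condition~2.
\end{remark}

\begin{remark}[Existence of a nonnegative power]\label{rem:power}
Redefine $F_q$ as $q(I-z^qA^q)^{-1}$.  Lemma~\ref{lem:small} is
unaffected, and $h$ becomes $\sum_k(A^{Dk})_{ij}w^k$.  If $A^n\geq0$ for
some $n\geq1$, the necessity argument works with $D=n\cdot m!$, applying
Lemma~\ref{lem:berstel} to $h$ itself.  The sufficiency argument gives
$A^{Dk}\geq0$ for large $k$.  So the modified algorithm decides whether
$A^n\geq0$ for some $n\geq1$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Whether $A$ is eventually nonnegative can be read from the poles of the
single matrix $G(z)$, which is computed over $\Q$ by an explicit formula.
We have aimed for a short proof and claim no improvement in running time.
Nor have we rederived the additional bound of~\cite{dcosta} on the
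exponent from which the powers are nonnegative.  The correctness proof
uses only one property of $m$, namely the conclusion of
Lemma~\ref{lem:orders}, so any sharper bound there gives a smaller sum
in~\eqref{eq:G}.

\appendix

\section{Deferred proof of Lemma~\ref{lem:berstel} (Berstel's theorem)}\label{app:berstel}

The argument is standard; a proof from Perron--Frobenius theory also
appears in~\cite{dow}.  We use the fact that, for a nonnegative matrix of
spectral radius $\rho>0$, every eigenvalue of modulus $\rho$ is $\rho$
times a root of unity.  This is the Perron--Frobenius
theorem~\cite[Chapter~2]{bp} applied to the irreducible diagonal blocks.

\begin{proof}
The number $u^\top M^kv$ is a weighted sum over the walks of length $k$
in the digraph of $M$ from the support of $u$ to the support of $v$.
Deleting the vertices that lie on no such walk, of any length, does not
change $f$.  If no vertex remains then $f=0$.  Otherwise let $\rho$ be
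the spectral radius of the remaining matrix, still called $M$.  If
$\rho=0$, then $M$ is nilpotent and $f$ is a polynomial.

Suppose $\rho>0$ and put $R=1/\rho$.  The poles of
$f(w)=u^\top(I-wM)^{-1}v$ are reciprocals of eigenvalues, so those in
$|w|\leq R$ are $R$ times roots of unity.  The entries of $M^k$ sum to at
least $\rho^k$.  Hence for some vertices $a,b$ the series
$f_{ab}(w)=\sum_k(M^k)_{ab}w^k$, which is nondecreasing on $(0,R)$,
satisfies $f_{ab}(R^-)=+\infty$.  Since $a$ and $b$ were not deleted,
there are $s,t\geq0$ with $c=(u^\top M^s)_a\,(M^tv)_b>0$.  Then
$f(w)\geq c\,w^{s+t}f_{ab}(w)$ on $(0,R)$, so $f(R^-)=+\infty$.
\end{proof}

\section{Two worked examples}\label{app:examples}

In each example we replace $4d^4$ by the least $m$ for which the
conclusion of Lemma~\ref{lem:orders} holds.

\subsection{Exact cancellation found by a gcd}

The matrix
$A=\begin{psmallmatrix}0&0&2\\1&0&0\\0&1&0\end{psmallmatrix}$ is used
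in~\cite{dcosta} to illustrate cancellation between three different cubic
fields.  Here $A^3=2I$, $\Delta=1-2z^3$, and $m=3$.  The weights are
$(c_1,c_2,c_3)=(-1,1,1)$, so
\[
 G=F_3+(F_2-F_1)=\frac{3A}{1-2z^3}+\frac{A-zA^2+2z^2I}{1+2z^3}.
\]
Where $A_{ij}=0$, the denominator of $G_{ij}$ is coprime to $\Delta$ and
condition~1 holds.  For instance, $G_{11}=2z^2/(1+2z^3)$.  This entry
does have poles, but they lie outside $\Omega$ and the criterion ignores
them.  Where $A_{ij}>0$, condition~2 holds with $r=2^{-1/3}$ and $q=3$.

\subsection{A negative entry that $F_1$ misses}

Let $A=\frac15\begin{psmallmatrix}3&4\\4&-3\end{psmallmatrix}$, so that
$A^2=I$, $\Omega=\{1,-1\}$, and $m=2$.  Since $A+I$ has positive entries,
every entry of $F_1=(A+zI)/(1-z^2)$ would satisfy condition~2 with $r=1$.
However, $(c_1,c_2)=(0,1)$ gives $G=2A/(1-z^2)$.  The entry $G_{22}$ has
poles in $\Omega$ and tends to $-\infty$ as $z$ increases to its only
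positive pole.  The algorithm therefore answers no, and indeed every odd
power of $A$ has a negative entry.

\end{document}
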